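# Covariant pseudodifferential analysis and the correspondence principle on symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a coadjoint orbit $G/H$ of a semisimple Lie group, together with the unitary representations attached to its large multiples. When the orbit is a symmetric space, of any rank and any signature, we construct a symbolic calculus which is exactly covariant under $G$ and satisfies the correspondence principle to all orders, in operator norm. This includes the indefinite Kähler symmetric spaces, where the representations are Zuckerman modules and Toeplitz quantization is not available. The same result is proved for all orbits with a real polarization. In particular, the sharp product of the projective calculus of Pevzner and Unterberger has a complete asymptotic expansion, whose terms are bidifferential operators.

**Contents.** Introduction. 1. Covariant calculi on a coadjoint orbit. 2. The Weyl calculus, from the Lie algebra to the orbit. 3. The radial method: a differential equation for the quantizer. 4. Composition: the symmetric case. 5. Composition: the standard calculus on a flag manifold. 6. Some spectral asymptotics.

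## Introduction

The subject of this paper is the quantization of the symplectic symmetric spaces $G/H$ of a semisimple Lie group. The question is whether such a space is the classical limit of unitary representations of $G$, through a symbolic calculus that respects the symmetry exactly. Two ideas will be used together: an *average* over the ordering parameter of pseudodifferential analysis, and Harish-Chandra's *radial method*, which turns relations in the enveloping algebra into differential equations.

It is useful to have the flat case in mind. The calculus

$$(\mathrm{Op}_\kappa(f)u)(x)=\iint f((1-\kappa)x+\kappa y,\xi)\,e^{2i\pi\langle x-y,\xi\rangle}u(y)\,d\xi\,dy$$

is covariant under phase space translations and under the linear group. For $\kappa\neq0,1$, the operator whose symbol is the Dirac mass at the origin is a multiple of a dilation. Thus $\mathrm{Op}_\kappa(f)$ is the integral, against $f$, of the conjugates of one central element of the isotropy group. The Weyl calculus corresponds to the symmetry $x\mapsto-x$, and the standard and antistandard calculi are limiting cases.

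Pevzner and Unterberger [PU] reduced these last two to projective space. They obtained a calculus on $SL(n+1,\mathbb R)/GL(n,\mathbb R)$, associated with the degenerate series $\pi_{i\lambda,\varepsilon}$, and left its composition problem open. They also argued that $\lambda^{-1}$ should not be taken for a Planck constant: in their view, the composition has no approximation by bidifferential operators, even an asymptotic one, and powers of $\lambda^{-1}$ have no place in the quantization of symmetric spaces.

The underlying question is that of Berezin's correspondence principle [Be]. For simple $G$, symplectic symmetric spaces fall into four classes [Mo]: Hermitian, indefinite Kähler, para-Hermitian, and complexified Hermitian. In the first class, Toeplitz operators give a complete answer [Be, BLU, BMS]. They rest on an eigenvector of $H$ in the representation space, and there is none when $H$ is not compact. In the third class, the survey [Mo] records the principle for polynomial symbols, in rank one and for $SO_0(p,q)$. On all semisimple orbits, Alekseev and Lachowska [AL] built invariant formal star products, which Schmitt [Sc] showed to converge on entire functions; these algebras contain no localized symbol and carry no operator norm. The idea of integrating the geodesic symmetries [UU, We] has given complete results for solvable groups [Bi]. As far as we know, the existence of a covariant calculus with the right classical limit in operator norm was open for the last three classes.

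We prove that such a calculus exists in all four (Theorem 1.2). The norm of an operator tends to the supremum of its symbol, and the product of two operators has a complete expansion given by an invariant star product. For the usual representations of hyperbolic and elliptic orbits, the eigenvalues also obey Weyl's law (Section 6).

The operator attached to a point of the orbit is an oscillating average of elements from the centre of its isotropy group. One element would not do in general: it has other fixed points on the orbit, which fill up noncompact submanifolds, and the purpose of the average is to cancel their contribution. The difficulty is to prove this cancellation uniformly at infinity. We do so in Section 3 by an exact differential equation, obtained from a finiteness theorem and the Artin–Rees lemma. Section 2 prepares the ground with the Weyl calculus on the Lie algebra, along the lines of Rieffel [Ri], Landsman [La] and Nelson and Venkatesh [NV]. That calculus already gives an approximately covariant quantization of the orbit, for which we claim little novelty.

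Section 5 returns to the calculus of [PU], on an arbitrary real flag manifold, and shows that its sharp product does have an expansion in powers of $\lambda^{-1}$.

Let us say what is not done. Our symbols are smooth and compactly supported, and we do not decompose the sharp product spectrally. Nor do we treat the orbits which are neither symmetric nor endowed with a real polarization.

## 1. Covariant calculi on a coadjoint orbit

Let $G$ be a connected semisimple Lie group with finite centre. We identify $\mathfrak g$ with its dual through the Killing form $\langle\,,\rangle$, write $gy$ for the adjoint action, and set $\ell_X(y)=\langle y,X\rangle$. The Poisson bracket is normalized by $\{\ell_X,\ell_Y\}=\ell_{[X,Y]}$.

Fix a semisimple element $x_0$ with a nonzero component in every simple ideal. The phase space is $\mathcal X=Gx_0=G/H$, of dimension $2d$, with its Liouville measure $dx$. Let $\mathfrak m$ be the orthogonal of $\mathfrak h$. The orbit is *symmetric* if $[\mathfrak m,\mathfrak m]\subset\mathfrak h$; up to coverings, this gives all symplectic symmetric spaces of semisimple groups. It has a *real polarization* if $H$ is the Levi factor of opposite parabolic subgroups $P^\pm=HN^\pm$. This is so when $x_0$ is hyperbolic, and always when $G$ is complex.

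Let $G_{\mathbb C}$ be the adjoint group of $\mathfrak g_{\mathbb C}$. The orbit $\mathcal X_{\mathbb C}=G_{\mathbb C}/H_{\mathbb C}$ is a smooth closed subvariety of $\mathfrak g_{\mathbb C}$, and $\mathcal X$ is a connected component of $\mathcal X_{\mathbb C}\cap\mathfrak g$. We denote by $\mathcal U$ the complement in $\mathfrak g$ of the other components.

The parameter $\hbar$ runs through a subset of $]0,\frac12]$ accumulating at $0$. Given unitary representations $\pi_\hbar$, we write $\hat X=\frac\hbar i\,d\pi_\hbar(X)$, so that $[\hat X,\hat Y]=\frac\hbar i\widehat{[X,Y]}$.

**Definition 1.1.** A family $(\pi_\hbar)$ of unitary representations of finite length is *attached to* $\mathcal X$ if the following two conditions hold.

(A) There are a parabolic subalgebra $\mathfrak q=\mathfrak h_{\mathbb C}\oplus\mathfrak u$ and a character $\mu$ of $\mathfrak h_{\mathbb C}$ such that the smooth vectors of $\pi_\hbar$ are killed by the annihilator of the coinduced module $\mathrm{Hom}_{U(\mathfrak q)}(U(\mathfrak g_{\mathbb C}),\mathbb C_{ix_0/\hbar+\mu})$.

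(B) There are unit vectors $v_\hbar$ such that $\pi_\hbar(\exp\hbar X)v_\hbar-e^{i\langle x_0,X\rangle}v_\hbar\to0$ for every $X\in\mathfrak g$.

The two constructions of the orbit method give such families.

(a) Suppose that $\mathcal X$ has a real polarization, and let $\pi_\hbar$ be unitarily induced from a character $\chi_\hbar$ of $P^+$, trivial on $N^+$, with differential $ix_0/\hbar$. Taking Taylor series at the origin gives (A). For (B), take $v_\hbar(\exp Y)=\hbar^{-d/4}v(\hbar^{-1/2}Y)$ on $N^-$, with $v\in C_c^\infty$, and normalize. For $Y=O(\hbar^{1/2})$ one has

$$e^{-\hbar X}e^Y\in\exp(Y+O(\hbar))\,\exp(-\hbar X_{\mathfrak h}+O(\hbar^{3/2}))\,N^+,$$

and (B) follows.

(b) Suppose that $x_0$ is elliptic, and let $\mathfrak u$ be spanned by the root spaces positive on $ix_0$. Let $\pi_\hbar$ be the Zuckerman module $A_{\mathfrak q}(ix_0/\hbar-\rho(\mathfrak u))$, for those $\hbar$ for which the parameter is integral. For small $\hbar$ it is irreducible and unitary, and both its infinitesimal character and the highest weight of its lowest $K$-type are $ix_0/\hbar+O(1)$ [KV]. Condition (A) holds because derived Zuckerman functors do not decrease annihilators [Wa, §6.3]. For (B), let $v_\hbar$ be a unit highest weight vector of the lowest $K$-type. The values of the Casimir operators of $\mathfrak g$ and $\mathfrak k$, together with the weight of $v_\hbar$, give $\sum_j\|(\hat X_j-\langle x_0,X_j\rangle)v_\hbar\|^2=O(\hbar)$ for a basis $(X_j)$ of $\mathfrak g$. This implies (B).

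When $G$ is simple and $\mathcal X$ is symmetric, the centre of $\mathfrak h$ either contains a nonzero hyperbolic element or generates a circle. Hence (a) or (b) applies, for all $\hbar$ or for $\hbar^{-1}$ in an arithmetic progression.

If $a(y)=\int e^{i\langle y,X\rangle}a^\vee(dX)$ for a finite measure $a^\vee$ on $\mathfrak g$, set

$$W_\hbar(a)=\int\pi_\hbar(\exp\hbar X)\,a^\vee(dX).\tag{1.1}$$

This is the function $a$ of the operators $\hat X$, in Weyl's ordering. We write $A\sim\sum\hbar^kA_k$, for operators depending on $\hbar$, when $\|A-\sum_{k<N}\hbar^kA_k\|=O(\hbar^N)$ for every $N$.

**Theorem 1.2.** *Assume either that $\mathcal X$ is symmetric and $(\pi_\hbar)$ is any family attached to it, or that $\mathcal X$ has a real polarization and $(\pi_\hbar)$ is the family* (a). *There are continuous linear maps $\mathrm{Op}_\hbar$ from $C_c^\infty(\mathcal X)$ to the compact operators in the space of $\pi_\hbar$, with the following properties.*

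(i) *For all $\hbar$ and $g$, one has $\pi_\hbar(g)\mathrm{Op}_\hbar(f)\pi_\hbar(g)^{-1}=\mathrm{Op}_\hbar(f\circ g^{-1})$ and $\mathrm{Op}_\hbar(f)^*=\mathrm{Op}_\hbar(\bar f)$.*

(ii) *$\|\mathrm{Op}_\hbar(f)\|\to\sup|f|$ as $\hbar\to0$.*

(iii) *There is an associative star product $\sum\hbar^kB_k$, made of $G$-invariant bidifferential operators, such that*

$$\mathrm{Op}_\hbar(f_1)\,\mathrm{Op}_\hbar(f_2)\sim\sum_{k\geq0}\hbar^k\,\mathrm{Op}_\hbar(B_k(f_1,f_2)),$$

*with $B_0(f_1,f_2)=f_1f_2$ and $B_1(f_1,f_2)-B_1(f_2,f_1)=\frac1i\{f_1,f_2\}$.*

(iv) *$\mathrm{Op}_\hbar(f)=W_\hbar(a)+O(\hbar)$ for every $a\in C_c^\infty(\mathcal U)$ that extends $f$.*

In the symmetric case the calculus is the following one. Let $Z$ be the hyperbolic part of $x_0$ minus its elliptic part. It is fixed by $H$, and its centralizer is $\mathfrak h$. Set $Z_x=gZ$ if $x=gx_0$. For $y\in\mathcal X$, the function $x\mapsto\langle y-x,Z_x\rangle$ has a critical point at $x=y$, with critical value $0$. This point is nondegenerate, since for $y=x_0$ the Hessian is the form $\langle[x_0,Y],[Y',Z]\rangle$ on $\mathfrak m$. By stationary phase and invariance, there is a constant $\mathsf c\neq0$ such that

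$$t^d\int f(x)\,e^{it\langle y-x,Z_x\rangle}dx\longrightarrow\mathsf c\,f(y)\qquad(t\to+\infty)\tag{1.2}$$

when $f$ is supported near $y$.

We also need weights $w_\hbar(t)$, uniformly bounded with all their $t\partial_t$-derivatives and bounded in $L^1(dt/t)$, such that

$$\operatorname{supp}w_\hbar\subset[\hbar^{-1/5},\hbar^{-3/10}],\qquad\int w_\hbar(t)\,t^k\,\frac{dt}t=\delta_{k,0}+O(\hbar^\infty)\quad(k\in\mathbb Z).\tag{1.3}$$

For instance, $\psi(s)=\frac1{4\pi^{3/2}}\int_{-\pi}^\pi e^{-(s-iv)^2/4}dv$ has Gaussian decay and satisfies $\int\psi(s)e^{ks}ds=\delta_{k,0}$. One may take $w_\hbar(t)=\psi(s)\chi(s/|\log\hbar|)$ with $s=\log(\hbar^{1/4}t)$, where $\chi$ is a cut-off equal to $1$ near $0$ and supported in $|s|<\frac1{20}$.

**Definition 1.3.** When $\mathcal X$ is symmetric, we set

$$Q_\hbar(f)=\frac1{\mathsf c}\iint f(x)\,w_\hbar(t)\,t^d\,e^{-it\langle x_0,Z\rangle}\,\pi_\hbar(\exp\hbar tZ_x)\,dx\,\frac{dt}t,\tag{1.4}$$

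$$\mathrm{Op}_\hbar(f)=\tfrac12\big(Q_\hbar(f)+Q_\hbar(\bar f)^*\big).\tag{1.5}$$

Continuity and property (i) are evident on these formulas.

## 2. The Weyl calculus, from the Lie algebra to the orbit

In this section, $\mathcal X$ is any semisimple orbit and $(\pi_\hbar)$ is attached to it. We denote by $\|\cdot\|_m$ the $C^m$ norm. Compactly supported symbols have their supports in a fixed compact set, on which the constants may depend. The letter $M$ denotes integers independent of $N$. It will matter that each power of $\hbar$ costs at most two derivatives.

Set $e_X=e^{i\ell_X}$ and $X*Y=\hbar^{-1}\log(e^{\hbar X}e^{\hbar Y})$. The Taylor expansion $e_{X*Y}=\sum\hbar^k\,e_X\star_ke_Y$ defines bidifferential operators $\star_k$ with polynomial coefficients, of total order $\le2k$. This is Gutt's star product [Gu]. One has $a\star_0b=ab$, $a\star_1b=\frac1{2i}\{a,b\}$, and $1\star_kb=0$ for $k\geq1$.

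**Lemma 2.1.** *If $a\in C_c^\infty(\mathfrak g)$ and $b^\vee$ is a measure with finite moments, then*

$$\Big\|W_\hbar(a)W_\hbar(b)-\sum_{k<N}\hbar^kW_\hbar(a\star_kb)\Big\|\le C_N\hbar^N\|a\|_{2N+M}\int(1+|Y|)^{2N}|b^\vee|(dY).$$

*Proof.* It suffices to take $b=e_Y$. If $\hbar|Y|$ is not small, each term on the left is already bounded by the right-hand side. Otherwise, insert in the integral defining $W_\hbar(a)$ a cut-off $\chi(\hbar X)$ of small support, at the price of an error $O(\hbar^N\|a\|_{N+M})$, and change variables to $V=X*Y$. The product becomes

$$\int a^\vee(V*(-Y))\,J(\hbar V,\hbar Y)\,\pi_\hbar(\exp\hbar V)\,dV,$$

with $J$ smooth. The $k$-th derivative of $V*(-Y)$ with respect to $\hbar$ is $O((|V|+|Y|)^{k+1})$. So the $N$-th derivative of the density is bounded by $(1+|V|+|Y|)^{2N}$ times derivatives of $a^\vee$, and Taylor's formula in $L^1(dV)$ gives the estimate. The coefficients are identified by testing against $e^{i\langle y,V\rangle}$. ∎

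We now make use of (A). Let $R=\mathbb C\{\hbar\}$ be the ring of convergent power series, and let $U_R$ be the $R$-algebra generated by the symbols $\hat X$, linear in $X\in\mathfrak g_{\mathbb C}$, with their commutation relations. The coinduced module is the space of formal series on the unipotent group $U^-$ opposite to $\mathfrak u$. On it, $U_R$ acts through the algebra $\mathcal W$ of operators $\sum a_\alpha(\frac\hbar i\partial)^\alpha$ with polynomial coefficients over $R$. Let $\mathcal D\subset\mathcal W$ be the image of $U_R$. By (A), each element of $\mathcal D$ defines an operator on the smooth vectors of $\pi_\hbar$, for $\hbar$ small. The Lie algebra acts on $\mathcal W$ by $\operatorname{ad}X=\frac i\hbar[\hat X,\cdot]$.

There are two equivariant symbol maps on $\mathcal W$, with values in functions on $T^*U^-=U^-\times\mathfrak u$.

- Reduction modulo $\hbar$ sends $\hat X$ to $\ell_X(n^{-1}(x_0+\xi))$. It realizes $T^*U^-$ as an open subset of $\mathcal X_{\mathbb C}$.
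- The principal symbol, for the filtration by the order, sends $\hat X$ to $\ell_X(n^{-1}\xi)$. It realizes $T^*U^-$ as an open subset of the cotangent bundle $\mathcal T$ of the flag variety of $\mathfrak q$.

The moment map of $\mathcal T$ is proper, with image the nilpotent variety $G_{\mathbb C}\mathfrak u$. Hence $\mathbb C[\mathcal T]$ is a finite module over $\mathbb C[G_{\mathbb C}\mathfrak u]$, and its $G_{\mathbb C}$-isotypic components are finite-dimensional. The next lemma is essentially classical (cf. [BB]).

**Lemma 2.2.** *One has $\mathcal D/\hbar\mathcal D=\mathbb C[\mathcal X_{\mathbb C}]$ and $\operatorname{gr}\mathcal D\subset R\otimes\mathbb C[\mathcal T]$.*

*Proof.* Let $\widetilde{\mathcal D}$ consist of the $a\in\mathcal W$ such that $\hbar^ka\in\mathcal D$ for some $k$. The action of $\mathfrak g$ on it is locally finite. The polar set of a $\mathfrak g$-finite rational function is invariant, and $T^*U^-$ meets every orbit of $\mathcal X_{\mathbb C}$ and of $\mathcal T$. So the two symbols of an element of $\widetilde{\mathcal D}$ are regular on $\mathcal X_{\mathbb C}$ and on $\mathcal T$ respectively.

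This gives the second assertion, and shows that the isotypic components of $\widetilde{\mathcal D}$ are finitely generated over $R$. Since $\mathcal X_{\mathbb C}$ is closed, $\mathcal D$ maps onto $\mathbb C[\mathcal X_{\mathbb C}]$, so that $\widetilde{\mathcal D}=\mathcal D+\hbar\widetilde{\mathcal D}$. By Nakayama's lemma, $\widetilde{\mathcal D}=\mathcal D$. Thus $\mathcal D\cap\hbar\mathcal W=\hbar\mathcal D$. ∎

Choose a tubular neighbourhood of $\mathcal X$ in $\mathcal U$, with retraction $r$. Choose also a cut-off $0\le\phi\le1$ supported in it, equal to $1$ near $\mathcal X$, such that $r$ is proper on $\operatorname{supp}\phi$. Set $\mathsf ef=\phi\cdot(f\circ r)$. This extension operator is not equivariant in general.

**Lemma 2.3.** *There are differential operators followed by restriction to $\mathcal X$, denoted $\rho_k$, with $\rho_0c=c|_{\mathcal X}$, such that for $c\in C_c^\infty(\mathcal U)$*

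$$\Big\|W_\hbar(c)-\sum_{k<N}\hbar^kW_\hbar(\mathsf e\rho_kc)\Big\|\le C_N\hbar^N\|c\|_{2N+M}.$$

*Proof.* Let $p$ be a polynomial vanishing on $\mathcal X_{\mathbb C}$. By Lemma 2.2, it is the reduction of some $P\in U_R$ which vanishes in $\pi_\hbar$. For $\hbar X$ small, $\hat Y\pi_\hbar(\exp\hbar X)$ is $\frac1i$ times the derivative of $\pi_\hbar(\exp\hbar X)$ in the direction $\frac{\operatorname{ad}\hbar X}{e^{\operatorname{ad}\hbar X}-1}Y$. Hence

$$0=\sum_\alpha p_\alpha(\hbar,\hbar X)\,(\tfrac1i\partial_X)^\alpha\,\pi_\hbar(\exp\hbar X),$$

with analytic coefficients such that $\sum p_\alpha(0,0)y^\alpha=p(y)$. Integrate against $\chi(\hbar X)c^\vee(X)$, integrate by parts, and expand the coefficients. This gives

$$W_\hbar(pc)=\sum_{1\le k<N}\hbar^kW_\hbar(p^{(k)}c)+O(\hbar^N\|c\|_{N+M}),\tag{2.1}$$

where $p^{(k)}$ is a differential operator of order $\le k$.

Let the $p_j$ be real generators of the ideal of $\mathcal X_{\mathbb C}$. They cut out $\mathcal X$ transversally in $\mathcal U$. Taylor's formula and a partition of unity give

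$$c-\mathsf e(c|_{\mathcal X})=\sum_jp_jc_j.$$

Here $c_j$ depends linearly on $c$ with the loss of one derivative, and its jet at a point of $\mathcal X$ depends only on the jet of $c$ there. Apply (2.1) to each term. The coefficient of $\hbar^k$ so obtained has cost $k+1\le2k$ derivatives, and the lemma follows by induction on $N$. ∎

**Proposition 2.4.** *Let $(Q_\hbar)$ be a covariant family of linear maps on $C_c^\infty(\mathcal X)$ such that*

$$Q_\hbar(f)\sim\sum_{k\geq0}\hbar^k\,W_\hbar(\mathsf eE_kf),\tag{2.2}$$

*where the $E_k$ are differential operators and $E_0=1$. Then $Q_\hbar$, as well as its Hermitian part* (1.5), *has properties* (ii), (iii), (iv) *of Theorem* 1.2.

*Proof.* Since $W_\hbar(a)^*=W_\hbar(\bar a)$, the Hermitian part satisfies the same hypotheses. Property (iv) follows from Lemma 2.3.

By Lemma 2.1, $a\mapsto(W_\hbar(a))$ is a $*$-homomorphism from $C_c^\infty(\mathfrak g)$ to the $C^*$-algebra of bounded families modulo those which tend to $0$. Since $a/(z-a)\in C_c^\infty$ for $|z|>\sup|a|$, a spectral radius argument gives $\limsup\|W_\hbar(a)\|\le\sup|a|$. On the other hand, (B) and dominated convergence give $W_\hbar(a)v_\hbar-a(x_0)v_\hbar\to0$. So $\liminf\|Q_\hbar(f)\|\geq|f(x_0)|$, and by covariance the same holds at every point of $\mathcal X$. This proves (ii).

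Lemmas 2.1 and 2.3 give

$$W_\hbar(\mathsf ef_1)W_\hbar(\mathsf ef_2)\sim\sum_{j,k}\hbar^{j+k}\,W_\hbar\big(\mathsf e\rho_j(\mathsf ef_1\star_k\mathsf ef_2)\big).$$

Inverting the formal series $\sum\hbar^kE_k$, we obtain the expansion in (iii), with bidifferential coefficients. The only part of $B_1$ which is not symmetric comes from $\star_1$. By (ii), the coefficients of such an expansion are unique. They are therefore invariant, and they define an associative product. ∎

It remains to establish (2.2). The main point is to show that $Q_\hbar(f)$ has no part at infinity, and the following criterion reduces this to an identity.

Let $\Xi$ be $\mathcal X$, or $G\times\mathbb R$, with its natural map to $\mathcal X$. We regard $\ell_X$ as a function on $\Xi$. An *amplitude* is a family of functions $F$ on $\Xi$, bounded in every $C^m$. It is supported in a compact set $\Xi_\hbar$, whose projection to $\mathcal X$, or to $G$, lies in a fixed compact set.

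**Lemma 2.5.** *Let $I_\hbar$ be linear maps from functions supported in $\Xi_\hbar$ to operators, with $\|I_\hbar(F)\|\le C\hbar^{-M}\|F\|_M$. Let $\epsilon=\hbar^\delta$ with $\delta>0$. Assume that, weakly on smooth vectors,*

$$\hat X\,I_\hbar\big((1+\epsilon S)F\big)=I_\hbar\big((\ell_X+\epsilon D_X)F\big).\tag{2.3}$$

*Here $S$ and $D_X$ are differential operators of fixed order, whose coefficients are bounded on $\Xi_\hbar$ with all their derivatives, and $D_X$ is linear in $X$. If $a\in C_c^\infty(\mathfrak g)$ equals $1$ near the image of the support of an amplitude $F$, then*

$$W_\hbar(a)I_\hbar(F)=I_\hbar(F)+O(\hbar^\infty).$$

*If $S=0$, $\epsilon=\hbar$ and $D_X$ does not depend on $\hbar$, then for every $a\in C_c^\infty(\mathfrak g)$ one has $W_\hbar(a)I_\hbar(F)\sim\sum\hbar^kI_\hbar(a\cdot_kF)$, with bidifferential operators $\cdot_k$. The same statements hold for the Hilbert–Schmidt norm.*

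*Proof.* We solve the equations

$$(1+\epsilon S)\partial_uF^u=i(\ell_X+\epsilon D_X)F^u,\qquad(1+\epsilon S)F^0=F$$

modulo $\epsilon^N$, in the form $F^u=e^{iu\ell_X}\sum_{k<N}\epsilon^kF_k$. Denote conjugation by $e^{iu\ell_X}$ with a tilde. The conditions are

$$\partial_uF_k=(i\tilde D_X-i\tilde S\ell_X-\tilde S\partial_u)F_{k-1},\qquad F_k|_{u=0}=(-S)^kF,$$

with $F_{-1}=0$. So $F_k$ is a polynomial in $u$ and $X$, whose coefficients are amplitudes supported in $\operatorname{supp}F$.

By (2.3), the $u$-derivative of $\pi_\hbar(\exp(-u\hbar X))\,I_\hbar((1+\epsilon S)F^u)$ is $O(\epsilon^N\hbar^{-M})$ times a polynomial in $|X|$. Integrating from $0$ to $1$, we obtain, with an error of the same size,

$$\pi_\hbar(\exp\hbar X)\,I_\hbar(F)=I_\hbar\Big(e^{i\ell_X}\sum_\alpha X^\alpha F_{(\alpha)}\Big).$$

The sum is finite, and $F_{(0)}=F+O(\epsilon^N)$. Integration against $a^\vee$ replaces $e^{i\ell_X}X^\alpha$ by $(\frac1i\partial)^\alpha a$. Both assertions follow, since $N$ is arbitrary. The only property of the norm we used is its invariance under left multiplication by unitary operators. ∎

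## 3. The radial method: a differential equation for the quantizer

In this section $\mathcal X$ is symmetric. Our aim is the identity (2.3) for the integrals (1.4).

In each simple ideal of $\mathfrak g_{\mathbb C}$, the algebra $\mathfrak u$ is abelian, and there is an element $Z_0$ which acts by $1,0,-1$ on $\mathfrak u$, $\mathfrak h_{\mathbb C}$ and the opposite of $\mathfrak u$. The component of $x_0$ in this ideal is $zZ_0$ with $z\neq0$, and that of $Z$ is $\bar zZ_0$.

Let $\varphi_1,\dots,\varphi_l$ be homogeneous generators of the invariant polynomials on $\mathfrak g_{\mathbb C}$, of degrees $n_j$. We shall use the $H_{\mathbb C}$-invariant polynomials

$$\gamma_j(y)=\varphi_j([Z,y]),\qquad\zeta(y)=\langle y-x_0,Z\rangle.$$

**Lemma 3.1.** (i) *The algebra $\mathbb C[G_{\mathbb C}\mathfrak u]^{H_{\mathbb C}}$ is a finite module over $\mathbb C[\gamma_1,\dots,\gamma_l]$.*

(ii) *If $y\in\mathcal X_{\mathbb C}$ is a common zero of the $\gamma_j$ and $\zeta$, the closure of $H_{\mathbb C}y$ contains $x_0$.*

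*Proof.* Harish-Chandra's strongly orthogonal roots provide commuting $\mathfrak{sl}_2$-triples $(E_k^+,E_k^0,E_k^-)$, with $E^+_k\in\mathfrak u$, such that the $E_k^++E_k^-$ span a Cartan subspace $\mathfrak a$ of $\mathfrak m_{\mathbb C}$. Let $z_k$ be the value of $z$ in the ideal containing the $k$-th triple. A computation in $\mathfrak{sl}_2$ shows that $\mathcal Y=(\exp\mathfrak a)x_0$ is the closed set of points

$$y=x_0+\sum_kz_k\Big((a_k-\tfrac12)E_k^0+b_k(E_k^--E_k^+)\Big),\qquad a_k^2-b_k^2=\tfrac14.$$

The set $H_{\mathbb C}\mathcal Y$ is dense in $\mathcal X_{\mathbb C}$ [Rc]. On $\mathcal Y$, the element $[Z,y]=-\sum|z_k|^2b_k(E_k^++E_k^-)$ is semisimple. So, with $\Gamma=\max|\gamma_j|^{1/n_j}$, one has $|b|\le C\,\Gamma(y)$, and

$$|y|\le C(1+\Gamma(y))\qquad(y\in\mathcal Y).\tag{3.1}$$

Let $p$ be an $H_{\mathbb C}$-invariant polynomial, homogeneous of degree $m>0$. By (3.1) and density, $|p|\le C(1+\Gamma)^m$ on $\mathcal X_{\mathbb C}$. Apply this at the points $g(x_0+s\xi)$, with $\xi\in\mathfrak u$, and let $s\to\infty$. We get $|p|\le C\,\Gamma^m$ on $G_{\mathbb C}\mathfrak u$. Thus the $\gamma_j$ have no common zero on the quotient of this cone except the vertex, and this proves (i).

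By density and (3.1) again, every $y\in\mathcal X_{\mathbb C}$ gives the $H_{\mathbb C}$-invariant polynomials the same values as some point of $\mathcal Y$. If the $\gamma_j$ vanish at that point, then $b=0$ and $a_k=\pm\frac12$. There, $\zeta=\sum|z_k|^2(a_k-\frac12)\langle E_k^0,Z_0\rangle$, which is negative unless the point is $x_0$. Since invariants separate closed orbits, (ii) follows. ∎

Let $\mathcal F_0$ be the subalgebra of $\mathbb C[\mathcal X_{\mathbb C}]$ generated by $\zeta$ and the $\ell_Y$, $Y\in\mathfrak m$. Set

$$\mathcal E=\mathrm{Hom}_{\mathfrak h}(\mathfrak g_{\mathbb C},\mathbb C[\mathcal X_{\mathbb C}]),\qquad\mathcal E_0=\mathrm{Hom}_{\mathfrak h}(\mathfrak g_{\mathbb C},\mathcal F_0).$$

The next statement is a form of Luna's fundamental lemma [Lu].

**Lemma 3.2.** *One has $\mathcal E=\mathcal E_0+\zeta\mathcal E+\sum_j\gamma_j\mathcal E$.*

*Proof.* Let $A$ be the quotient of $\mathbb C[\mathcal X_{\mathbb C}]$ by the ideal $(\zeta,\gamma_1,\dots,\gamma_l)$, and let $J$ be the maximal ideal of $x_0$. By Lemma 3.1(ii), the algebra of invariants of $A$ has only one maximal ideal. So it is finite-dimensional, and so is $\mathrm{Hom}_{\mathfrak h}(\mathfrak g_{\mathbb C},A)$.

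By Krull's theorem, the support of $\bigcap_kJ^kA$ does not contain $x_0$. As this support is closed and $H_{\mathbb C}$-invariant, it is empty, by Lemma 3.1(ii). Hence $\mathrm{Hom}_{\mathfrak h}(\mathfrak g_{\mathbb C},J^kA)=0$ for large $k$.

Finally, the $\ell_Y$ with $Y\in\mathfrak m$ are local coordinates at $x_0$, so that $\mathbb C[\mathcal X_{\mathbb C}]=\mathcal F_0+J^k$. Complete reducibility under $H_{\mathbb C}$ gives the lemma. ∎

We turn to the quantum version. Set $\eta=1/t$ and $\tau=\hbar t$. Then $\hbar=\eta\tau$, and both variables are $O(\hbar^{1/5})$ on the support of $w_\hbar$. Let $\mathcal R=\mathbb C\{\eta,\tau\}$, a Noetherian local ring which is flat over $R$, and let $\mathcal M=\mathcal R\otimes_R\mathcal D$. For $u\in\mathcal M$, define an operator on smooth vectors by

$$\Omega[u](g,t)=e^{-it\langle x_0,Z\rangle}\,\pi_\hbar(g)\,u\,\pi_\hbar(\exp\tau Z)\,\pi_\hbar(g)^{-1}.$$

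The operator $\Omega[1]$ is the unitary one that occurs in (1.4); the others are unbounded in general. If $R_Y$ denotes the derivative in $g$ on the right, then

$$\tfrac\eta iR_Y\,\Omega[u]=\Omega[T_Yu],\qquad\tfrac1i\partial_t\,\Omega[u]=\Omega[\nabla u],\tag{3.2}$$

with

$$T_Yu=\tfrac\eta i(\operatorname{ad}Y)u+u\,\widehat{\beta Y},\qquad\beta=\tau^{-1}(1-e^{\tau\operatorname{ad}Z}),$$

$$\nabla u=u\,(\hat Z-\langle x_0,Z\rangle)+\tfrac\eta i(\tau\partial_\tau-\eta\partial_\eta)u.$$

The last derivation kills $\hbar$, so it is well defined on $\mathcal M$. After inverting $\hbar$, one has

$$\tfrac i\eta T_Yu=\tfrac i\hbar\big(\hat Yu-u\,\widehat{e^{\tau\operatorname{ad}Z}Y}\big).$$

This shows that $Y\mapsto\frac i\eta T_Y$ is a representation of $\mathfrak g_{\mathbb C}$ which commutes with $\nabla$.

Let $\mathcal A$ be the ring of noncommutative polynomials in the $T_Y$, in $\nabla$ and in the elements of $\mathcal R$. It acts on $\mathcal M$, and by (3.2) it acts compatibly, by differential operators, on functions of $(g,t)$. On $\mathcal M/(\eta,\tau)\mathcal M=\mathbb C[\mathcal X_{\mathbb C}]$, the operators $T_Y$ and $\nabla$ act as multiplication by $-\ell_{[Z,Y]}$ and by $\zeta$. These functions vanish at $x_0$. The *constant term* of $A\in\mathcal A$, obtained by setting $T_Y$, $\nabla$, $\eta$ and $\tau$ equal to $0$, is therefore the value at $x_0$ of the class of $A1$.

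**Theorem 3.3.** *There is an element $S_0\in\mathcal A$, with constant term $1$, such that $\hat X\cdot(S_01)\in\mathcal A1$ for every $X\in\mathfrak g$.*

*Proof.* Set $\mathcal F=\mathcal A1$. This submodule is stable under $\operatorname{ad}\mathfrak h$, and its image in $\mathbb C[\mathcal X_{\mathbb C}]$ is $\mathcal F_0$. On $\mathrm{Hom}(\mathfrak g_{\mathbb C},\mathcal M)$, let $\nabla$ and $\mathcal R$ act on the values, and set

$$(T_Yn)(X)=T_Y(n(X))-\tfrac\eta i\,n([Y,X]).$$

The commutation relations are unchanged, and the map $\mathsf m$ defined by $\mathsf m(u)(X)=\hat Xu$ commutes with $\mathcal A$.

Let $C_j$ be the symmetrization of $\varphi_j$, evaluated on the $T_Y$. The $C_j$ commute with one another, with $\mathcal R$ and with $\operatorname{ad}\mathfrak h$. Consequently

$$\mathcal N=\mathrm{Hom}_{\mathfrak h}(\mathfrak g_{\mathbb C},\mathcal M/\mathcal F)$$

is a module over the Noetherian ring $\mathcal B=\mathcal R[C_1,\dots,C_l]$. The operator $\nabla$ acts on it as well, with

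$$[\nabla,\eta]=i\eta^2,\qquad[\nabla,\tau]=-i\eta\tau,\qquad[\nabla,C_j]=in_j\eta C_j.\tag{3.3}$$

Let $m\in\mathcal N$ be the class of $\mathsf m(1)$. It suffices to find a polynomial in $\nabla$, with coefficients in $\mathcal B$ and constant term $1$, that kills $m$.

We first show that $\mathcal N$ is finitely generated over $\mathcal B$. It is a quotient of $\mathrm{Hom}_{\mathfrak h}(\mathfrak g_{\mathbb C},\mathcal M)$. By Lemma 2.2 and flatness, the graded module of the latter, for the filtration by the order, embeds in $\mathcal R\otimes\mathcal E'$, where

$$\mathcal E'=\mathrm{Hom}_{\mathfrak h}(\mathfrak g_{\mathbb C},\mathbb C[\mathcal T]).$$

There, $C_j$ acts as multiplication by $\varphi_j({}^t\beta y)$, which reduces to $\gamma_j$ at $\tau=0$. By Hilbert's theorem on covariants and Lemma 3.1(i), $\mathcal E'$ is finitely generated over $\mathbb C[\gamma_1,\dots,\gamma_l]$. Its homogeneous components are finite-dimensional, so Nakayama's lemma, applied in each degree, shows that $\mathcal R\otimes\mathcal E'$ is finitely generated over $\mathcal B$. The same is then true of its graded submodule, hence of $\mathcal N$.

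Next, let $\mathcal I=(\eta,\tau,C_1,\dots,C_l)\subset\mathcal B$. The space

$$\mathcal N/\mathcal I\mathcal N=\mathcal E\Big/\Big(\mathcal E_0+\sum\gamma_j\mathcal E\Big)$$

is finite-dimensional, and $\nabla$ acts on it as multiplication by $\zeta$. By Lemma 3.2 this operator is onto, hence invertible. So there is a polynomial $q$ with $q(0)=1$ and $q(\nabla)\mathcal N\subset\mathcal I\mathcal N$. By (3.3), $[\nabla,\mathcal I^k]\subset\mathcal I^{k+1}$. It follows by induction that $q(\nabla)^k\mathcal N\subset\mathcal I^k\mathcal N$ for every $k$.

Finally, consider the submodule $\mathcal P=\sum_j\mathcal B\nabla^jm$ of $\mathcal N$. By the Artin–Rees lemma, for $k$ large,

$$q(\nabla)^km\in\mathcal I^k\mathcal N\cap\mathcal P\subset\mathcal I\mathcal P.$$

Thus $q(\nabla)^km=\sum_jb_j\nabla^jm$ with $b_j\in\mathcal I$, and we take $S_0=q(\nabla)^k-\sum_jb_j\nabla^j$. ∎

**Corollary 3.4.** *Use the coordinate $\log t$, and restrict $t$ to the interval in* (1.3). *For $\hbar$ small, the maps*

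$$I_\hbar(F)=\iint F(g,t)\,\Omega[1](g,t)\,t^d\,dg\,\frac{dt}t$$

*satisfy the hypotheses of Lemma* 2.5, *with $\epsilon=\hbar^{1/5}$.*

*Proof.* The polynomial bound is clear. Let $(X_j)$ be a basis of $\mathfrak g$, and write $g^{-1}X=\sum\xi_j(g)X_j$. By Theorem 3.3, $\hat X_j(S_01)=A_j1$ for some $A_j\in\mathcal A$, whose constant term is necessarily $\langle x_0,X_j\rangle$. By (3.2),

$$\hat X\,\big(S_0\Omega[1]\big)=\sum_j\xi_j\,A_j\Omega[1].$$

Integrate against $F$ and transpose the differential operators. Since $\partial_t=\eta\cdot t\partial_t$, the transpose of an element of $\mathcal A$ is the sum of its constant term and of $\epsilon$ times an operator with bounded coefficients. As $\sum\xi_j(g)\langle x_0,X_j\rangle=\ell_X(gx_0)$, we obtain (2.3). ∎

**Remark.** The symmetry of the orbit has been used only in Lemma 3.1. The factor $q(\nabla)$ is what removes the other fixed points of $\exp\tau Z$. Its transpose is close to $1$ on amplitudes that vary slowly with $t$, and this is why an average over $t$ is taken.

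## 4. Composition: the symmetric case

What remains is a local computation.

**Proposition 4.1.** *The maps* (1.4) *have an expansion of the form* (2.2).

*Proof.* By a partition of unity, we may assume that $f$ is supported in a small open set $\mathcal V\subset\mathcal X$. We take it so small that, for $y\in\mathcal V$, the phase in (1.2) has no critical point in $\mathcal V$ other than $x=y$. The operators $E_k$ found below do not depend on $\mathcal V$. Choose $a\in C_c^\infty(\mathcal U)$, equal to $1$ near $\operatorname{supp}f$, with $\operatorname{supp}a\cap\mathcal X\subset\mathcal V$.

Lift $f$ to a function $\tilde f\in C_c^\infty(G)$, supported above $\operatorname{supp}f$, whose integrals along the fibres give $f$. Then $Q_\hbar(f)=I_\hbar(\mathsf c^{-1}\tilde f\otimes w_\hbar)$. By Corollary 3.4 and Lemma 2.5,

$$Q_\hbar(f)=W_\hbar(a)\,Q_\hbar(f)+O(\hbar^\infty).$$

On the other hand, $Q_\hbar(f)=W_\hbar(b)$, where

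$$b(y)=\frac1{\mathsf c}\iint f(x)\,w_\hbar(t)\,t^d\,e^{it\langle y-x,Z_x\rangle}dx\,\frac{dt}t\qquad(y\in\mathfrak g).$$

By (1.3), the moments of order $m$ of $|b^\vee|$, and hence the derivatives of order $m$ of $b$, are $O(\hbar^{-3(m+d)/10})$. Lemmas 2.1 and 2.3 then give

$$Q_\hbar(f)=\sum_{j+k<N}\hbar^{j+k}\,W_\hbar\big(\mathsf e\rho_j(a\star_kb)\big)+O(\hbar^{2N/5-M}).\tag{4.1}$$

The right-hand side involves only the derivatives of $b$ at points of $\mathcal V$. For $y\in\mathcal V$, the stationary phase formula [Hö, §7.7] gives

$$\frac{t^d}{\mathsf c}\int f(x)\,(itZ_x)^\alpha\,e^{it\langle y-x,Z_x\rangle}dx\sim\sum_{j\geq0}t^{|\alpha|-j}(L_{\alpha,j}f)(y).$$

This holds locally uniformly in $y$, with all derivatives. The $L_{\alpha,j}$ are differential operators on $\mathcal X$, and $L_{0,0}=1$. Integrate against $w_\hbar(t)\,dt/t$. By (1.3), only the term with $j=|\alpha|$ survives, so that

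$$\partial^\alpha b\,|_{\mathcal V}=L_{\alpha,|\alpha|}f+O(\hbar^\infty)\tag{4.2}$$

in $C^\infty(\mathcal V)$.

The main term in (4.2) is supported where $a=1$. So the terms of (4.1) with $k\geq1$ are negligible, and $\rho_j(ab)=E_jf+O(\hbar^\infty)$ for differential operators $E_j$ with $E_0=1$. As $N$ is arbitrary, (2.2) follows. ∎

*Proof of Theorem 1.2 in the symmetric case.* In view of Propositions 2.4 and 4.1, only compactness remains to be shown. The operator $T=\mathrm{Op}_\hbar(f)$ is the integral of $\pi_\hbar$ against the image of an integrable density on $\mathcal X\times\mathbb R$ under $(x,s)\mapsto\exp sZ_x$. So $(T^*T)^k$ corresponds to the image of such a density on $(\mathcal X\times\mathbb R)^{2k}$ under the product map.

This map is analytic. As the $Z_x$ span $\mathfrak g$, for large $k$ it is a submersion at some point, hence almost everywhere. Thus $(T^*T)^k\in\pi_\hbar(L^1(G))$, which consists of compact operators by Harish-Chandra's admissibility theorem. So $T$ is compact. ∎

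**Remark.** By (4.2), a change of the weights $w_\hbar$ changes $\mathrm{Op}_\hbar(f)$ only by $O(\hbar^\infty)$.

## 5. Composition: the standard calculus on a flag manifold

We now assume that $\mathcal X$ has a real polarization, and that $\pi_\hbar$ is the family (a). The orbit is an open subset of full measure in $G/P^+\times G/P^-$. The representation induced by $\chi_\hbar$ from $P^-$ has the same character as $\pi_\hbar$, so there is a unitary operator $\theta_\hbar$ which intertwines $\pi_\hbar$ with it.

**Definition 5.1.** For $\alpha\in C^\infty(G/P^+)$ and $\beta\in C^\infty(G/P^-)$, regarded as multiplication operators, set

$$Q_\hbar(\alpha\otimes\beta)=\alpha\,\theta_\hbar^{-1}\beta\,\theta_\hbar.$$

Expanding in eigenfunctions of Laplacians on the two factors, we extend $Q_\hbar$ to all smooth functions on the product, with $\|Q_\hbar(f)\|\le C\|f\|_M$. This calculus is covariant. On projective space, it is the standard calculus $\mathrm{Op}_{i\lambda,\varepsilon}$ of [PU], with $|\lambda|=\hbar^{-1}$.

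The Schwartz kernel of $Q_\hbar(f)\theta_\hbar^{-1}$ is $f$ times that of $\theta_\hbar^{-1}$. The latter is invariant, so on the open orbit it is smooth and determined up to a constant $C_\hbar$. Realize both induced representations in functions on $G$. Then, for $f\in C_c^\infty(\mathcal X)$,

$$(Q_\hbar(f)u\,|\,v)=C_\hbar\int_{G/H}f(gx_0)\,(\theta_\hbar u)(g)\,\overline{v(g)}\,d\dot g.\tag{5.1}$$

In particular, $Q_\hbar(f)$ is a Hilbert–Schmidt operator. Its Hilbert–Schmidt norm is a fixed multiple of $|C_\hbar|\,\|f\|_{L^2(\mathcal X)}$.

Replace $v$ by $\hat Xv$ in (5.1), and decompose $g^{-1}X$ along $\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$. The right derivative along $\mathfrak n^+$ kills $v$. The one along $\mathfrak h$ produces $\ell_X+O(\hbar)$. The one along $\mathfrak n^-$ kills $\theta_\hbar u$, and can be moved onto $f$. Hence

$$\hat X\,Q_\hbar(f)=Q_\hbar(\ell_Xf+\hbar D_Xf),\tag{5.2}$$

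where $D_X$ is a first-order operator independent of $\hbar$. By covariance, a relation of the same form holds for $Q_\hbar(f)\hat X$.

**Proposition 5.2.** *On $C_c^\infty(\mathcal X)$, the maps $Q_\hbar$ have an expansion of the form* (2.2).

*Proof.* We first extend Lemma 2.3 to symbols $c\in C_c^\infty(G/P^+\times\mathcal U)$, by setting

$$(W_\hbar(c)u)(s)=\int c^\vee(s,X)\,(\pi_\hbar(\exp\hbar X)u)(s)\,dX.$$

This operator has norm at most $\int\sup_s|c^\vee(s,X)|\,dX$.

Let $\mathfrak p_s$ be the isotropy algebra of $s$. All points of $\mathcal X$ above $s$ restrict to the same linear form $x_s$ on $\mathfrak p_s$. If $Y(s)\in\mathfrak p_s$ depends smoothly on $s$, then

$$(\widehat{Y(s)}u)(s)=\big(x_s(Y(s))+\hbar\,\varrho(s)\big)u(s)$$

with $\varrho$ smooth. Using this relation in place of $P=0$, we obtain (2.1) for the functions $p(s,y)=\langle y,Y(s)\rangle-x_s(Y(s))$. Since $N^+x_0=x_0+\mathfrak n^+$, these functions cut out transversally the graph of the projection $\mathcal X\to G/P^+$. The rest of the proof of Lemma 2.3 now applies, with restriction to this graph in place of restriction to $\mathcal X$.

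Taking $c=\alpha\otimes a$, we find

$$\alpha\,W_\hbar(a)\sim\sum_k\hbar^k\,W_\hbar\big(\mathsf e\rho_k'(\alpha,a)\big),$$

with bidifferential operators $\rho'_k$ and $\rho_0'(\alpha,a)=\alpha a|_{\mathcal X}$. The remainders are bounded by $C^m$ norms of $\alpha$ and $a$. The same holds for $\theta_\hbar^{-1}\beta\,\theta_\hbar W_\hbar(a)$, since $\theta_\hbar$ intertwines the two Weyl calculi.

Combining the two, we get an expansion of $Q_\hbar(\alpha\otimes\beta)W_\hbar(a)$ whose coefficients are bidifferential in $\alpha\otimes\beta$ and $a$. By continuity, it extends to $Q_\hbar(f)W_\hbar(a)$ for every smooth $f$, and its leading coefficient is $fa|_{\mathcal X}$.

Finally, let $f\in C_c^\infty(\mathcal X)$, and let $a=1$ near $\operatorname{supp}f$. Lemma 2.5, applied to $F\mapsto Q_\hbar(\bar F)^*$, shows that $Q_\hbar(f)W_\hbar(a)=Q_\hbar(f)+O(\hbar^\infty)$. ∎

Defining $\mathrm{Op}_\hbar$ by (1.5) and using Proposition 2.4, we have completed the proof of Theorem 1.2.

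In the present case there is also an exact composition of symbols. By (ii), $C_\hbar\neq0$ for small $\hbar$. So $Q_\hbar$ extends to a multiple of a unitary map from $L^2(\mathcal X)$ onto the Hilbert–Schmidt operators. The *sharp product* is defined by $Q_\hbar(f_1\#f_2)=Q_\hbar(f_1)Q_\hbar(f_2)$.

**Theorem 5.3.** *Let $\sum\hbar^kB_k$ be the invariant star product associated with $Q_\hbar$ by Proposition* 2.4. *For $f_1,f_2\in C_c^\infty(\mathcal X)$ and every $N$,*

$$\Big\|f_1\#f_2-\sum_{k<N}\hbar^kB_k(f_1,f_2)\Big\|_{L^2(\mathcal X)}=O(\hbar^N).$$

*The expansion also holds locally uniformly, with all derivatives.*

*Proof.* In $Q_\hbar(f_1)Q_\hbar(f_2)$, replace the first factor by $N$ terms of (2.2). The error has Hilbert–Schmidt norm $O(\hbar^N|C_\hbar|)$. By (5.2), Lemma 2.5 applies to $|C_\hbar|^{-1}Q_\hbar$ with the Hilbert–Schmidt norm, and expands each of the products $W_\hbar(\mathsf eE_kf_1)Q_\hbar(f_2)$. This gives an expansion of $f_1\#f_2$ in $L^2(\mathcal X)$.

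The same steps are valid for $Q_\hbar$ in operator norm, with the same coefficients, which are therefore the $B_k$. The vector fields of $\mathfrak g$ are derivations of $\#$ and of each $B_k$. So the estimate holds after applying any product of them, and Sobolev's embedding gives the last assertion. ∎

**Remark.** Pevzner and Unterberger expressed the projective sharp product through a Bessel function which has a ramified part, and inferred from it that no expansion of this kind exists. Theorem 5.3 does not contradict their formula, in which the ramified part is present for each fixed $\lambda$. It shows that, for smooth compactly supported symbols, this part does not prevent an asymptotic expansion as $|\lambda|\to\infty$.

## 6. Some spectral asymptotics

We end by showing that the calculus accounts for one state in each phase space cell of volume $(2\pi\hbar)^d$. Assume that $G$ is linear. Assume also that $x_0$ is hyperbolic and $\pi_\hbar$ is the family (a), or that $x_0$ is elliptic, $\mathcal X$ is symmetric and $\pi_\hbar$ is the family (b).

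We use the character formula of Harris and Oshima [HO], which in these cases reads as follows for small $\hbar$. Let $G_u$ be a compact form of $G_{\mathbb C}$ adapted to $G$ and $H$, and let $\rho_{\mathfrak h}$ be the half-sum of the positive roots of $\mathfrak h_{\mathbb C}$. Let $\mathcal C$ be the manifold of pairs $(x,v)=(gx_0,u\rho_{\mathfrak h})$ with $g\in G$, $u\in G_u$ and $g\mathfrak q=u\mathfrak q$. The map $(x,v)\mapsto y=ix/\hbar+v$ embeds $\mathcal C$ in a regular complex orbit, of dimension $2m$, with symplectic form $\omega$. If $j$ is the Jacobian of the exponential map and $\psi$ is a test function supported near $0$, then for a suitable orientation

$$\operatorname{Tr}\int\psi(X)\,j(X)^{1/2}\pi_\hbar(\exp X)\,dX=\int_{\mathcal C}\Big(\int\psi(X)e^{\langle y,X\rangle}dX\Big)\frac{\omega^m}{(2i\pi)^mm!}.\tag{6.1}$$

**Proposition 6.1.** *If $f\in C_c^\infty(\mathcal X)$ is real and $\Phi$ is a continuous function on $\mathbb R$ that vanishes near $0$, then*

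$$(2\pi\hbar)^d\operatorname{Tr}\Phi(\mathrm{Op}_\hbar(f))\longrightarrow\int_{\mathcal X}\Phi(f(x))\,dx.$$

*Proof.* Locally on $\mathcal C$, the form $\omega$ is, up to sign, $d\langle y,du\,u^{-1}\rangle$, which is linear in $y$. So it is the sum of $i/\hbar$ times the symplectic form of $\mathcal X$ and of a form independent of $\hbar$. On the compact fibres of $\mathcal C\to\mathcal X$, the latter restricts to the symplectic form of the orbit of $\rho_{\mathfrak h}$. The normalized volume of that orbit is $1$, the dimension of the trivial representation.

The measure in (6.1) is thus a polynomial of degree $d$ in $\hbar^{-1}$. Its coefficients are semialgebraic, hence of polynomial growth, and its leading term projects to $\pm(2\pi\hbar)^{-d}dx$.

Let $a=\mathsf ef$, and define $T_\hbar$ by inserting in the integral (1.1) an even real cut-off $\chi(\hbar^{1/4}X)$. By Theorem 1.2(iv), $\|T_\hbar-\mathrm{Op}_\hbar(f)\|\to0$. On the ball $|X|,|Y|\le C\hbar^{-1/4}$, the difference $X*Y-X-Y$ is $O(\hbar^{1/2})$ with all its derivatives. Hence

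$$T_\hbar^k=\int\psi_\hbar(X)\,\pi_\hbar(\exp\hbar X)\,dX,$$

where $\psi_\hbar$ is supported in a ball of radius $O(\hbar^{-1/4})$ and tends to $(a^k)^\vee$ in the Schwartz space. Since $v$ is bounded, (6.1) and dominated convergence give

$$(2\pi\hbar)^d\operatorname{Tr}T_\hbar^k\to\int_{\mathcal X}f^k\,dx,$$

the sign being fixed by the case $k=2$.

By polynomial approximation of $\Phi(s)/s^2$, the assertion holds for $T_\hbar$. It passes to $\mathrm{Op}_\hbar(f)$ by the min–max principle, since only $O(\hbar^{-d})$ eigenvalues lie outside a given neighbourhood of $0$. ∎
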